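\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lw}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\br}[2]{\llbracket #1 \mapsto #2 \rrbracket}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\diam}{diam}

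\begin{document}

\title{Invariant graphs and a short proof of the\\
countable Joyal--Tierney theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The countable Joyal--Tierney theorem, as formulated by R.~Chen, identifies the
étale actions of the isomorphism groupoid of a continuous family of structures
with the $\Sigma_1$ imaginary sorts of the theory of that family.
We give a short proof based on one observation: the saturation of a suitably
small open set of pairs (tuple, point of the action) is the open graph of a
function.
With Vaught transforms in place of saturations, the same argument proves the
Borel version of the theorem directly, without any change of topology or
Becker--Kechris-type theorem.
We also give a direct back-and-forth proof that the theory of the family is
$\Pi_2$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

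A recurring principle in model theory is that anything built from a structure in
an isomorphism-invariant and topologically reasonable way is already an
imaginary sort of that structure.
For a single countable structure, this leads to a correspondence between
interpretations and continuous homomorphisms of automorphism groups; see
\cite{AZ}, \cite{HMM}.
For a class of structures, the group becomes a groupoid, and the principle
becomes the representation theorem of Joyal and Tierney \cite{JT} in topos
theory.
Chen \cite{Cet} has formulated that theorem for countable structures in terms of
point-set topology, and deduced a Borel version from it.
The purpose of this article is to prove both versions by one short argument.

\subsection{The representation theorems}

An \defn{étale structure} $\M \to X$ is a family of structures $\M_x$ depending
continuously on a point $x$ of a topological space $X$.
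The isomorphisms between its fibers form a topological groupoid $\Iso_X(\M)$.
The family has \defn{$\Sigma_1$ saturations} if the closure under isomorphism of
each open set of tuples is definable by a positive existential formula of $\Lw$.
It \defn{parametrizes} a countable $\Lw$ theory $\T$ if its fibers are, up to
isomorphism, exactly the countable models of $\T$.
Full definitions are in Sections~\ref{sec:logic} and~\ref{sec:estr}.

\begin{theorem}[Joyal--Tierney; see Theorem~\ref{thm:jt}]
\label{intro:jt}
Let $\M \to X$ be a second-countable étale structure with $\Sigma_1$ saturations
which parametrizes $\T$.
Then $\Phi \mapsto \Phi^\M$ is an equivalence from the category of $\Sigma_1$
imaginaries over $\T$ to the category of second-countable étale spaces over $X$
with a continuous action of $\Iso_X(\M)$.
\end{theorem}

Thus the groupoid determines the category of imaginaries, which is the sense in
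which it determines $\T$ up to bi-interpretability.
The Borel counterpart reads as follows.

\begin{theorem}[Chen; see Theorem~\ref{thm:borel}]
\label{intro:borel}
If moreover $X$ is quasi-Polish, then $\Phi \mapsto \Phi^\M$ is an equivalence
from the category of $\Lw$ imaginaries over $\T$ to the category of fiberwise
countable Borel actions of $\Iso_X(\M)$.
\end{theorem}

These are Theorems~1.3 and~1.4 of \cite{Cet}.
There $\T$ is supplied by the next result, \cite[Theorem~1.2]{Cet}.
Our proofs work for any $\T$ that $\M$ parametrizes, and so do not use it, but we
reprove it at the end so that nothing has to be taken from \cite{Cet}.

\begin{theorem}[Chen; see Theorem~\ref{thm:pi2}]
\label{intro:pi2}
A second-countable étale structure with $\Sigma_1$ saturations over a
quasi-Polish space parametrizes a countable $\Pi_2$ theory.
\end{theorem}

\subsection{Saturations as graphs}

Write $G = \Iso_X(\M)$.
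The substance of Theorem~\ref{intro:jt} is that every point $a$ of an étale
$G$-space $A$ can be named by a tuple $b$, uniformly and continuously.
In other words, $a$ should be a value of a continuous equivariant partial map
from tuples to $A$.

Earlier proofs construct this map, and then have to show that it is continuous.
We write down its graph instead:
\[
R := G \cdot (U \times_X S),
\]
where $U$ is a small open set of tuples and $S$ is a small neighborhood of $a$.
This set is invariant by definition.
It is single-valued by one use of the continuity of the action at an identity.
It is open because saturations of open sets are open.
Since a map of étale spaces with an open graph is continuous, nothing remains to
be checked.
The entire proof consists of Lemmas~\ref{lem:open} and~\ref{lem:graph} and the
bookkeeping in Theorem~\ref{thm:jt}.

Unlike the map, the graph can also be written down when the action is only
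Borel.
We relate $b$ to $a$ if some isomorphism moves $b$ into $U$, and the
\emph{generic} such isomorphism moves $a$ into $S$.
Table~\ref{tbl} shows how the two proofs correspond.

\begin{table}[htb]
\centering
\begin{tabular}{ll}
\toprule
étale actions & Borel actions \\
\midrule
cover by open sections & cover by Borel sections (Lusin--Novikov) \\
continuity at an identity & the Baire property \\
saturations are open (\ref{lem:open})
  & Vaught transforms are Borel (\ref{lem:vaught}) \\
open invariant graphs cover $A$ (\ref{lem:graph})
  & Borel invariant graphs cover $A$ (\ref{lem:borel-graph}) \\
invariant open sets are $\Sigma_1$ (hypothesis)
  & invariant Borel sets are definable (\ref{lem:le}) \\
\bottomrule
\end{tabular}
\caption{The steps in the proofs of Theorems~\ref{intro:jt}
and~\ref{intro:borel}.}
\label{tbl}
\end{table}

\subsection{Connections to other work}

Point-set proofs of versions of Theorem~\ref{intro:jt} appear in \cite{BM},
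\cite{AF}, \cite{Cscc} and \cite{Cet}; see also \cite[\S1.5]{Br}.
Wrigley \cite{W} uses topos theory to characterize the open groupoids of models
for which such a theorem holds.
The shortest earlier proof known to us is \cite[\S8]{Cet}.
It shrinks a section of $A$ and a section of tuples until they have the same
base, and defines a map on representatives.
It then proves continuity by building a second such pair of sections at the image
point, choosing a further section, and computing with products of basic open
subsets of $G$.
That computation, the longest step, is absent here, as is the matching of
sections.
We also avoid Moerdijk's coset spaces of open subgroupoids \cite[\S6]{Mo} (see
\cite[\S2.1]{F}), which offer another route.

We keep two ideas from these proofs: a point of $A$ is supported by a finite
tuple, and $A$ is recovered as a quotient of its set of names.
For groups, both are already in \cite{AZ}.
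Our check of single-valuedness is the counterpart of the check of
well-definedness in \cite{Cet}.
Lemma~\ref{lem:open} is a standard property of open groupoids \cite[\S2.1]{F}.
The new step is to apply it in the product $M^n_X \times_X A$.

For Theorem~\ref{intro:borel} the saving is larger.
The proofs in \cite{Cscc} and \cite[\S10]{Cet} first turn the Borel action into
an étale one by a groupoid version of the Becker--Kechris theorem, which
\cite{Cet} takes from \cite{Cbk}.
They then enlarge the language to match the new topology and invoke the
continuous theorem.
We need none of these steps.
The closest antecedents of our Lemma~\ref{lem:borel-graph} are the forcing
construction of Harrison-Trainor, Miller and Montalbán \cite{HMM}, for copies of
a single structure, and Chen's observation \cite[\S3]{Cscc} that a Vaught
transform of a Borel section is again a section, used there on the way to the
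topological realization.
Lemmas~\ref{lem:vaught} and~\ref{lem:le} are known, and we include their usual
proofs; see \cite[\S16]{K}, \cite{V}, \cite{Lu}, \cite[\S10]{Cet}.

As in \cite[\S5]{Cet}, our proof of Theorem~\ref{intro:pi2} combines the ideas
behind Sierpiński's open mapping theorem and Scott's isomorphism theorem, and our
axioms are close to those used there.
A single recursion replaces the posites and the auxiliary space of partial
homomorphisms.
We do not revisit the 2-categorical results of \cite{Cet}, which combine the
theorems above with selection theorems and a representation of abstract
groupoids.

\section{Preliminaries on topology}
\label{sec:top}

\begin{definition}
An \defn{étale space} over $X$ is a local homeomorphism $p : A \to X$.
We use the letter $p$ for the projection of every space over $X$, and write
$A_x := p^{-1}(x)$.
A \defn{section} is a subset of $A$ on which $p$ is injective; the open sections
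form a basis for $A$.
We write $A \times_X B$ for the fiber product and $A^n_X$ for the $n$-th fiber
power, with $A^0_X := X$.
A map is \defn{over $X$} if it commutes with the projections.
\end{definition}

\begin{remark}
\label{rmk:etale}
We recall four elementary facts about étale spaces $A, B$ over $X$.
\begin{enumerate}[label=(\alph*)]
\item
$A \times_X B$ is étale, and the diagonal is open in $A \times_X A$.
Indeed, fiber products of open sections are open sections, and the diagonal is
the union of the sets $S \times_X S$ for open sections $S$.
\item
A continuous map $A \to B$ over $X$ is open, since it is locally of the form
$(p|S')^{-1} \circ (p|S)$.
\item
A function $A \to B$ over $X$ is continuous iff its graph is open in
$A \times_X B$.
The graph of a continuous function is a preimage of the diagonal.
Conversely, an open graph projects homeomorphically onto $A$, by (b).
\item
If $E \subseteq A \times_X A$ is an open equivalence relation, then $A/E$ is
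étale.
By (b), the $E$-saturation of an open set is open, so the quotient map is open
and takes open sections to open sections.
\end{enumerate}
\end{remark}

The rest of this section is needed only in Sections~\ref{sec:borel}
and~\ref{sec:pi2}.
A subset of a space is $\mathbf{\Pi}^0_2$ if it is a countable intersection of
sets $\neg U \cup V$ with $U, V$ open.
For example, equality is $\mathbf{\Pi}^0_2$ in a second-countable $T_0$ space.
A \defn{quasi-Polish space} is a homeomorphic copy of a $\mathbf{\Pi}^0_2$ subset
of a countable power of Sierpiński space.
We quote the following.
\begin{enumerate}[label=(D\arabic*)]
\item \label{D:qpol}
Quasi-Polish spaces are Baire spaces and standard Borel spaces, and are closed
under countable products and $\mathbf{\Pi}^0_2$ subspaces.
Each is a continuous open image of a Polish space \cite{dB}.
A second-countable étale space over a quasi-Polish space is quasi-Polish
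\cite[Lemma~2.2]{Cscc}.
\item \label{D:bp}
A Borel subset of a Baire space is nonmeager iff it is comeager in some nonempty
open set \cite[8.22, 8.26]{K}.
\item \label{D:ln}
(Lusin--Novikov)
Let $f : Y \to Z$ be a countable-to-one Borel map of standard Borel spaces.
Then $f$ takes Borel sets to Borel sets, and $Y$ is covered by countably many
Borel sets on which $f$ is injective \cite[18.10, 18.14]{K}.
In particular, Borel bijections are Borel isomorphisms, and functions with Borel
graphs are Borel.
\end{enumerate}

\section{Preliminaries on infinitary logic}
\label{sec:logic}

Fix a countable language $\LL$.
Structures may be empty, and formulas of $\Lw$ have finitely many free variables.
A \defn{$\Sigma_1$ formula} is built from atomic formulas by finite conjunctions,
countable disjunctions and $\exists$.
A \defn{$\Pi_2$ theory} is a set of sentences
$\forall \vec v\, (\phi \to \psi)$ with $\phi, \psi$ both $\Sigma_1$.

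\begin{definition}
\label{def:imag}
Let $\T$ be a countable $\Lw$ theory.
A \defn{$\Sigma_1$ imaginary} $\Phi$ over $\T$ consists of countably many
$\Sigma_1$ formulas $\phi_i$, of arities $n_i$, together with $\Sigma_1$ formulas
$\epsilon_{ij}$, of arities $n_i + n_j$.
We require that in each countable $\N \models \T$, the set
$\bigsqcup_{i,j} \epsilon_{ij}^\N$ be an equivalence relation on
$\bigsqcup_i \phi_i^\N$.
The quotient is denoted $\Phi^\N$.

Let $\Psi$ be another imaginary, with formulas $\psi_k$ in place of $\phi_i$.
A \defn{$\Sigma_1$-definable function} $\Theta : \Phi \to \Psi$ consists of
$\Sigma_1$ formulas $\theta_{ik}$ such that in each countable $\N \models \T$,
\[
\theta_{ik}^\N
= \{(b,c) \in \phi_i^\N \times \psi_k^\N \mid \Theta^\N([b]) = [c]\}
\]
for some function $\Theta^\N : \Phi^\N \to \Psi^\N$.
Two definable functions are identified if they agree in all countable models of
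$\T$.
We obtain a category, with identities $(\epsilon_{ij})$ and with composites given
by the formulas $\bigvee_k \exists \vec v\,
(\theta_{ik}(\vec u, \vec v) \wedge \theta'_{kl}(\vec v, \vec w))$.
Allowing arbitrary formulas gives the category of \defn{$\Lw$ imaginaries}.
\end{definition}

By the completeness theorem \cite{LE}, it is equivalent to ask that these
conditions be provable from $\T$, as is done in \cite{Cet}.

\section{Étale structures and their saturations}
\label{sec:estr}

\begin{definition}
An \defn{étale structure} $\M \to X$ is an étale space $M \to X$ with an
$\LL$-structure $\M_x$ on each fiber, such that each function symbol gives a
continuous map $M^n_X \to M$ and each relation symbol gives an open subset of
$M^n_X$.
It is \defn{second-countable} if $M$ and $X$ are; we assume this from now on.

For an $n$-ary formula $\phi$, put
$\phi^\M := \bigsqcup_x \phi^{\M_x} \subseteq M^n_X$.
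Such sets are called \defn{definable}.
If $\phi$ is $\Sigma_1$, then $\phi^\M$ is open, by induction using
Remark~\ref{rmk:etale}(a),(b).
\end{definition}

\begin{definition}
The \defn{isomorphism groupoid} $G = \Iso_X(\M)$ consists of all isomorphisms
$g : \M_x \cong \M_y$, where $x = \dom(g)$ and $y = \cod(g)$ are part of the
data.
Its topology has as a basis the sets
\[
\br{U}{V} := \{g \in G \mid gb \in V \text{ for some } b \in U
\text{ over } \dom(g)\},
\]
for $n \ge 0$ and open $U, V \subseteq M^n_X$.
(These are closed under finite intersections, by concatenating tuples.)

An \defn{action} of $G$ on a space $A$ over $X$ assigns functorially to each
$g : \M_x \cong \M_y$ a bijection $a \mapsto ga : A_x \to A_y$.
An \defn{étale $G$-space} is a second-countable étale space $A$ with an action
that is continuous as a map $G \times_X A \to A$, where the fiber product is
taken along $\dom$.
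Morphisms are continuous equivariant maps over $X$.
The \defn{saturation} of $W \subseteq A$ is $G \cdot W$.
\end{definition}

Since $G \cdot V$ is the set of tuples that can be moved into $V$, we have
\begin{equation}
\label{eq:dom}
\dom \br{U}{V} = p(U \cap (G \cdot V)).
\end{equation}

\begin{remark}
\label{rmk:functor}
Each $M^n_X$ is an étale $G$-space, because $\br{U}{V} \cdot U \subseteq V$
whenever $U$ is an open section.
Étale $G$-spaces are clearly closed under finite fiber products, invariant open
subsets and countable disjoint unions.
They are also closed under quotients by invariant open equivalence relations,
since $G \times_X A \to G \times_X (A/E)$ is then a continuous open surjection.

Hence, if $\M$ parametrizes $\T$, each $\Sigma_1$ imaginary $\Phi$ over $\T$
gives an étale $G$-space
\[
\Phi^\M := \Big(\bigsqcup_i \phi_i^\M\Big) \Big/
\Big(\bigsqcup_{i,j} \epsilon_{ij}^\M\Big).
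\]
Each $\Sigma_1$-definable function gives an equivariant map with an open graph,
which is continuous by Remark~\ref{rmk:etale}(c).
This is the functor of Theorem~\ref{intro:jt}.
\end{remark}

\begin{definition}
We say that $\M$ has \defn{$\Sigma_1$ saturations} (respectively
\defn{$\Lw$ saturations}) if for all $n \ge 0$ and all open $U \subseteq M^n_X$,
the set $G \cdot U$ is defined by a $\Sigma_1$ formula (respectively by some
formula).
\end{definition}

In the first case, every invariant open subset of $M^n_X$ is
$\Sigma_1$-definable, being its own saturation.

\begin{lemma}
\label{lem:open}
If $\M$ has $\Sigma_1$ saturations, then the saturation of an open set $W$ in any
étale $G$-space is open.
\end{lemma}

\begin{proof}
Let $a \in G \cdot W$, say $ga \in W$.
By continuity, there are a basic open $O \ni g$ and an open $W' \ni a$ with
$O \cdot W' \subseteq W$.
The set $\dom(O)$ is open by \eqref{eq:dom}.
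So $W' \cap p^{-1}(\dom(O))$ is a neighborhood of $a$, and each of its points is
moved into $W$ by an element of $O$.
\end{proof}

\section{Open graphs and the Joyal--Tierney theorem}
\label{sec:jt}

Call a set $R \subseteq M^n_X \times_X A$ a \defn{graph} if
$(b,a_1), (b,a_2) \in R$ implies $a_1 = a_2$.
Its \defn{domain} and \defn{image} are its projections to $M^n_X$ and to $A$.

\begin{lemma}
\label{lem:graph}
Let $\M$ have $\Sigma_1$ saturations, and let $A$ be an étale $G$-space.
Then each $a \in A$ is in the image of an invariant open graph
$R \subseteq M^n_X \times_X A$, for some $n$.
\end{lemma}

\begin{proof}
Let $x := p(a)$, and let $S \ni a$ be an open section.
By continuity of the action at $(1_x, a)$, there are a basic open
$\br{U}{V} \ni 1_x$ and an open $S'$ with $a \in S' \subseteq S$ such that
$\br{U}{V} \cdot S' \subseteq S$.
Put
\[
R := G \cdot \big((U \cap V) \times_X S'\big).
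\]
This set is invariant, and it is open by Lemma~\ref{lem:open}.
Its image contains $a$, since $1_x \in \br{U}{V}$ says that $U \cap V$ contains a
tuple over $x$.

Suppose $(b,a_1), (b,a_2) \in R$.
Choose $g_1, g_2$ with $g_i b \in U \cap V$ and $g_i a_i \in S'$.
Then $g_2 g_1^{-1} \in \br{U}{V}$, so
$g_2 a_1 = (g_2 g_1^{-1})(g_1 a_1) \in S$.
Also $g_2 a_2 \in S$.
As $S$ is a section, $g_2 a_1 = g_2 a_2$, whence $a_1 = a_2$.
\end{proof}

\begin{theorem}[Joyal--Tierney]
\label{thm:jt}
Let $\M \to X$ have $\Sigma_1$ saturations and parametrize $\T$.
Then $\Phi \mapsto \Phi^\M$ is an equivalence from the category of $\Sigma_1$
imaginaries over $\T$ to the category of étale $G$-spaces.
\end{theorem}

\begin{proof}
Each countable model of $\T$ is isomorphic to a fiber of $\M$, so the conditions
in Definition~\ref{def:imag} may be checked in $\M$.
In particular, the functor is faithful.

It is full.
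Given a morphism $f : \Phi^\M \to \Psi^\M$, the sets
\begin{equation}
\label{eq:full}
\{(b,c) \in \phi_i^\M \times_X \psi_k^\M \mid f([b]) = [c]\}
\end{equation}
are invariant and open.
So they are defined by $\Sigma_1$ formulas $\theta_{ik}$, which form a definable
function inducing $f$.

Finally, let $A$ be an étale $G$-space.
Images of open graphs are open, so by Lemma~\ref{lem:graph} and
second-countability, $A$ is covered by the images of countably many invariant
open graphs $R_i \subseteq M^{n_i}_X \times_X A$.
The domain $D_i$ of $R_i$ is invariant and open.
By Remark~\ref{rmk:etale}(c), $R_i$ is the graph of a continuous equivariant map
$h_i : D_i \to A$.
Hence the sets
\begin{equation}
\label{eq:kernel}
E_{ij} := \{(b,c) \in D_i \times_X D_j \mid h_i(b) = h_j(c)\}
\end{equation}
are also invariant and open.
Let $\phi_i$ and $\epsilon_{ij}$ be $\Sigma_1$ formulas defining $D_i$ and
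$E_{ij}$.
They form an imaginary $\Phi$, and the $h_i$ induce a continuous equivariant
bijection $\Phi^\M \to A$.
This is an isomorphism by Remark~\ref{rmk:etale}(b).
\end{proof}

\begin{remark}
No separation or completeness property of $X$ was used.
Essential surjectivity does not even need $X$ or $M$ to be second-countable: the
proof only takes a countable subcover of $A$.
When $X$ is a point, the graph in Lemma~\ref{lem:graph} may be taken to be the
$\Aut(\M)$-orbit of a pair $(b,a)$ such that the stabilizer of $b$ fixes $a$.
\end{remark}

\section{Borel graphs and \texorpdfstring{$\Lw$}{infinitary} imaginaries}
\label{sec:borel}

In this section $X$ is quasi-Polish, and we assume only that $\M$ has $\Lw$
saturations.
Each $M^n_X$ is quasi-Polish by \ref{D:qpol}; fix a countable basis $\U_n$ for
it.
Definable sets are Borel, by induction using \ref{D:ln}.
The space $G$ has a countable basis consisting of the sets $\br{U}{V}$ with
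$U, V \in \U_n$, $n \in \Nat$.

\begin{definition}
A \defn{countable Borel $G$-space} is a standard Borel space $A$ with a
countable-to-one Borel map $p : A \to X$ and a Borel action of $G$.
Morphisms are Borel equivariant maps over $X$.
\end{definition}

\begin{remark}
\label{rmk:borel-functor}
If $\M$ parametrizes $\T$ and $\Phi$ is an $\Lw$ imaginary over $\T$, then
$\Phi^\M$ is a countable Borel $G$-space.
To see this, cover $\bigsqcup_i \phi_i^\M$ by Borel sections $S_0, S_1, \dotsc$,
and choose from each equivalence class its point in the first $S_k$ that it
meets.
By \ref{D:ln}, this is a Borel transversal and the retraction onto it is Borel.
So the quotient is standard Borel, and the quotient map has a Borel right
inverse.
Definable functions give equivariant maps with Borel graphs, hence morphisms.
\end{remark}

We will use Baire category in the spaces $G_x := \dom^{-1}(x)$.
A basis for $G_x$ is given by the sets
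\[
\br{b}{V} := \{g \in G_x \mid gb \in V\}
\qquad (n \in \Nat,\ b \in (M^n_X)_x,\ V \in \U_n),
\]
and we use the same notation for arbitrary open $V$.
Note that $\br{b}{V} \ne \emptyset$ iff $b \in G \cdot V$.
For $k : \M_x \cong \M_y$, the map $g \mapsto gk$ is a homeomorphism
$G_y \to G_x$, since it takes $\br{kb}{V}$ onto $\br{b}{V}$.

\begin{lemma}
\label{lem:baire}
Each $G_x$ is quasi-Polish, hence a Baire space.
\end{lemma}

\begin{proof}
By the description of its basis, $G_x$ embeds in $X \times M^{M_x}$ via
$g \mapsto (\cod(g), (gc)_{c \in M_x})$.
A point $(y, (m_c)_c)$ is in the image iff
\begin{itemize}
\item
$p(m_c) = y$ for all $c$;
\item
for each atomic $\psi$ and all $c_1, \dotsc, c_n \in M_x$, we have
$\M_y \models \psi(m_{c_1}, \dotsc, m_{c_n})$ iff
$\M_x \models \psi(c_1, \dotsc, c_n)$;
\item
for each $S$ in a fixed countable cover of $M$ by open sections, if $y \in p(S)$
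then some $m_c$ is in $S$.
\end{itemize}
The first condition is $\mathbf{\Pi}^0_2$, and the other two are
$\mathbf{\Pi}^0_2$ relative to it.
Now apply \ref{D:qpol}.
\end{proof}

\begin{definition}
For a Borel subset $C$ of a countable Borel $G$-space $A$, the
\defn{Vaught transform} is
\[
C^\triangle := \{a \in A \mid
\{g \in G_{p(a)} \mid ga \in C\} \text{ is nonmeager in } G_{p(a)}\}.
\]
It is invariant, because right translations are homeomorphisms.
If $C$ is invariant, then $C^\triangle = C$.
\end{definition}

\begin{lemma}
\label{lem:vaught}
The set $C^\triangle$ is Borel.
\end{lemma}

\begin{proof}
By \eqref{eq:dom} and \ref{D:ln}, $\dom(O)$ is Borel for every open
$O \subseteq G$.
For Borel $B \subseteq G \times_X A$, let $B_O$ be the set of $a$ such that
$\{g \in O \cap G_{p(a)} \mid (g,a) \in B\}$ is nonmeager in $G_{p(a)}$.
Consider the class of those $B$ for which $B_O$ is Borel for all open $O$.
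It contains each $B = O' \times_X C'$ with $O'$ open and $C'$ Borel, since then
$B_O = C' \cap p^{-1}(\dom(O \cap O'))$.
It is closed under countable unions.
It is closed under complements, since by \ref{D:bp},
\[
(\neg B)_O = \bigcup_{\text{basic } O' \subseteq O}
\big(p^{-1}(\dom(O')) \setminus B_{O'}\big).
\]
So it contains all Borel sets.
Take $B := \{(g,a) \mid ga \in C\}$ and $O := G$.
\end{proof}

\begin{lemma}[Lopez-Escobar]
\label{lem:le}
Every invariant Borel set $C \subseteq M^n_X$ is definable.
\end{lemma}

\begin{proof}
We show, for every Borel $C \subseteq M^n_X$, that $(C \times_X V)^\triangle$ is
definable for all $m$ and all open $V \subseteq M^m_X$.
The lemma is the case $m = 0$, $V = X$.

If $C$ is open, then $(C \times_X V)^\triangle = G \cdot (C \times_X V)$ by
Lemma~\ref{lem:baire}, and this is definable by assumption.
Countable unions are handled by disjunctions.
For complements, \ref{D:bp} shows that
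$(b,c) \in (\neg C \times_X V)^\triangle$ iff $\{g \mid gb \in C\}$ is meager in
some nonempty open subset of $\br{c}{V}$.
That subset may be taken of the form $\br{(c,d)}{V'}$, where $V' \in \U_{m+l}$
and $V' \subseteq V \times_X M^l_X$.
Thus the condition is
\[
\bigvee_{l, V'} \exists d\,
\big((c,d) \in G \cdot V' \wedge (b,c,d) \notin (C \times_X V')^\triangle\big),
\]
which is definable if the claim holds for $C$.
\end{proof}

We can now prove the analog of Lemma~\ref{lem:graph}.

\begin{lemma}
\label{lem:borel-graph}
Every countable Borel $G$-space $A$ is covered by the images of countably many
invariant Borel graphs.
\end{lemma}

\begin{proof}
By \ref{D:ln}, cover $A$ by Borel sections $S_0, S_1, \dotsc$.
For $n, k \in \Nat$ and $V \in \U_n$, put
\[
R_{V,k} := \big((G \cdot V) \times_X A\big) \setminus
(V \times_X \neg S_k)^\triangle.
\]
This set is invariant, and it is Borel by Lemma~\ref{lem:vaught}.
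It contains $(b,a)$ iff $\br{b}{V}$ is nonempty and $ga \in S_k$ for comeagerly
many $g \in \br{b}{V}$.

If it contains $(b,a_1)$ and $(b,a_2)$, then by Lemma~\ref{lem:baire} some $g$
has both $ga_1, ga_2 \in S_k$, whence $a_1 = a_2$.
So it is a graph.
Given $a \in A_x$, the Borel sets $\{g \in G_x \mid ga \in S_k\}$ cover $G_x$.
One of them is nonmeager, hence comeager in some nonempty basic $\br{b}{V}$.
Then $(b,a) \in R_{V,k}$.
\end{proof}

\begin{theorem}
\label{thm:borel}
Let $X$ be quasi-Polish, and let $\M \to X$ have $\Lw$ saturations and
parametrize $\T$.
Then $\Phi \mapsto \Phi^\M$ is an equivalence from the category of $\Lw$
imaginaries over $\T$ to the category of countable Borel $G$-spaces.
\end{theorem}

\begin{proof}
The functor is faithful as in Theorem~\ref{thm:jt}.
It is full because the sets \eqref{eq:full} are now invariant and Borel, hence
definable by Lemma~\ref{lem:le}.

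Given $A$, take graphs $R_i$ from Lemma~\ref{lem:borel-graph}.
By \ref{D:ln}, their domains $D_i$ and the corresponding equivariant maps
$h_i : D_i \to A$ are Borel.
So the sets $D_i$ and the sets $E_{ij}$ of \eqref{eq:kernel} are invariant and
Borel.
Lemma~\ref{lem:le} provides formulas defining them, which form an imaginary
$\Phi$.
The $h_i$ induce a Borel equivariant bijection $\Phi^\M \to A$, which is an
isomorphism by \ref{D:ln}.
\end{proof}

\section{Axiomatizing the fibers}
\label{sec:pi2}

\begin{theorem}
\label{thm:pi2}
If $X$ is quasi-Polish and $\M \to X$ has $\Sigma_1$ saturations, then $\M$
parametrizes a countable $\Pi_2$ theory.
\end{theorem}

\begin{proof}
We may assume that $X$ is Polish.
Indeed, by \ref{D:qpol} there is a continuous open surjection $f : Z \to X$ with
$Z$ Polish.
The étale structure $Z \times_X \M \to Z$ has the same fibers as $\M$.
In it, the saturation of a basic open set $W \times_X U$ is defined by any
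formula that defines $G \cdot (U \cap p^{-1}(f(W)))$ in $\M$.

Fix a complete compatible metric on $X$.
Let $\U_n$ be a countable basis for $M^n_X$ consisting of nonempty open sections.
For $U \in \U_n$, let $\phi_U$ be a $\Sigma_1$ formula defining $G \cdot U$.
The theory $\T$ consists of the sentence $\top \to \bigvee_{U \in \U_0} \phi_U$
and the following sentences, for all $n$ and $U \in \U_n$.
\begin{enumerate}[label=(A\arabic*)]
\item \label{A:atomic}
$\forall \vec v\, (\phi_U(\vec v) \to \psi(\vec v))$, for each atomic $\psi$
with $U \subseteq \psi^\M$.
\item \label{A:refine}
$\forall \vec v, \vec w\, \big(\phi_U(\vec v) \wedge \psi(\vec v, \vec w) \to
\bigvee_V \phi_V(\vec v, \vec w)\big)$, for each $m \ge 0$, each finite
conjunction $\psi$ of atomic formulas in $n+m$ variables, and each rational
$r > 0$.
Here $V$ ranges over the members of $\U_{n+m}$ such that
\[
V \subseteq (U \times_X M^m_X) \cap \psi^\M, \qquad
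\overline{p(V)} \subseteq p(U), \qquad
\diam p(V) < r.
\]
\item \label{A:extend}
$\forall \vec v\, \big(\phi_U(\vec v) \to
\bigvee_V \exists w\, \phi_V(\vec v, w)\big)$, for each $S \in \U_1$ with
$p(U) \subseteq p(S)$.
Here $V$ ranges over the members of $\U_{n+1}$ contained in $U \times_X S$.
\end{enumerate}
These hold in every fiber: a tuple satisfying $\phi_U$ can be moved into $U$ by
an isomorphism, after which each statement follows because the $\U_k$ are bases.

Conversely, let $\N \models \T$ be countable.
A \emph{condition} is a pair $(U,b)$ with $U \in \U_n$, $b \in N^n$ and
$\N \models \phi_U(b)$.
One exists by the first axiom.
A condition $(V,b')$ with $V \in \U_{n+m}$ \emph{extends} $(U,b)$ if $b$ is an
initial segment of $b'$ and $V \subseteq U \times_X M^m_X$.
By \ref{A:refine} and \ref{A:extend}, we can extend any $(U,b)$ so as to
accomplish any one of the following countably many tasks.
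\begin{enumerate}[label=(\roman*)]
\item
For rational $r > 0$: make $\overline{p(V)} \subseteq p(U)$ and
$\diam p(V) < r$.
\item
For $d \in N$: make $d$ occur in $b'$.
\item
For $S \in \U_1$: if $p(U) \subseteq p(S)$, make $V \subseteq U \times_X S$.
\item
For an atomic formula $\psi$ in the variables $v_0, v_1, \dotsc$: if $b$ is long
enough and $\N \models \psi(b)$, make $V \subseteq \psi^\M$.
\end{enumerate}
Build a sequence of conditions $(U_k, b^k)$, each extending the previous one,
attending to each task infinitely often.

By (i), the decreasing sets $p(U_k)$ intersect in a single point $x$, and every
neighborhood of $x$ contains all but finitely many of them.
Let $c^k$ be the tuple in $U_k$ over $x$.
As $U_k$ is a section, $c^k$ is an initial segment of $c^{k+1}$.
So $b := \bigcup_k b^k$ and $c := \bigcup_k c^k$ are sequences of the same
length.
By (ii), $b$ enumerates $N$.
By (iii), $c$ enumerates $M_x$, since each point of $M_x$ lies in some
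$S \in \U_1$, and eventually $p(U_k) \subseteq p(S)$.

Let $\psi$ be atomic.
If $\N \models \psi(b)$, then $\M_x \models \psi(c)$ by (iv).
If $\M_x \models \psi(c^k)$, then the neighborhood $p(U_k \cap \psi^\M)$ of $x$
contains $p(U_l)$ for some $l \ge k$.
As $U_k$ is a section, it follows that $U_l \subseteq \psi^\M$ (adding dummy
variables to $\psi$), and so $\N \models \psi(b)$ by \ref{A:atomic}.
Thus $b$ and $c$ satisfy the same atomic formulas, equalities included, and
$c_i \mapsto b_i$ is an isomorphism $\M_x \cong \N$.
\end{proof}

\end{document}
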